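\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cm}[2]{\llbracket #1,#2\rrbracket}

\title[Finite quotients of trisections]{Finite quotients of trisections, Heegaard splittings and handlebody-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the finite quotients of a group trisection never detect an exotic smooth structure, and determine exactly what they retain when the $4$-manifold is simply connected. We obtain the corresponding classification of Heegaard splittings, and construct inequivalent irreducible handlebody-knots whose fundamental spans have the same finite quotients.
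\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{splitting} $\cS=(\Sigma;M_1,\dots,M_n)$ is a closed surface $\Sigma$ together with $3$-manifolds $M_i$, each with boundary $\Sigma$. A \emph{Heegaard splitting} of a closed $3$-manifold is a splitting with two handlebodies. A \emph{handlebody-knot}, that is, a handlebody $V\subset S^3$, gives the splitting $(\partial V;V,E(V))$, where $E(V)$ is its exterior. Manifolds are compact, connected, smooth and oriented, and homeomorphisms preserve orientation unless stated otherwise.

A \emph{trisection} of a closed $4$-manifold $X$, of \emph{type} $(g;k_1,k_2,k_3)$, is a decomposition of $X$ into three pieces $X_i\cong\natural^{k_i}(S^1\times B^3)$ whose pairwise intersections $M_i=X_j\cap X_k$ are genus $g$ handlebodies with common boundary $\Sigma$; see \cite{GK,MSZ}. We have $\chi(X)=2+g-k_1-k_2-k_3$, and we identify the trisection with the splitting $(\Sigma;M_1,M_2,M_3)$. Two $4$-manifolds are \emph{stably diffeomorphic} if they become diffeomorphic after connected sums with copies of $S^2\times S^2$.

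The \emph{group diagram} of a splitting consists of the homomorphisms $\pi_1(\Sigma)\to\pi_1(M_i)$. In the three cases above it is known as the splitting homomorphism \cite{Sta,Jac}, the fundamental span \cite{BPWa} and the group trisection \cite{AGK}. Together with the orientation of $\Sigma$, it is in each case a complete invariant. Two splittings $\cS,\cS'$ are \emph{profinitely equivalent} if there are isomorphisms of profinite completions
\[
\widehat{\pi_1(\Sigma)}\to\widehat{\pi_1(\Sigma')},\qquad
\widehat{\pi_1(M_i)}\to\widehat{\pi_1(M_i')}
\]
that commute with the maps of the two diagrams, the first of which sends $[\Sigma]$ to $[\Sigma']$ in $H_2(\,\cdot\,;\widehat\Z)$. Such splittings cannot be separated by counting homomorphisms to any diagram of finite groups.

Counting is a very effective tool in dimension three. Bellettini-Paolini-Paolini-Wang \cite{BPPW} use it to separate the handlebody-links of Euler characteristic $-2$ with at most six crossings, apart from two \emph{hard pairs}. Xu \cite{Xu} shows that finite quotients distinguish all lattices in $\mathrm{PSL}(2,\C)$; for classical knots and links, see \cite{Dar,BS}. In dimension four, Abrams-Gay-Kirby \cite{AGK} restate the smooth Poincar\'e conjecture as a problem on trisections of the trivial group, and Meier-Schirmer-Zupan \cite{MSZ} conjectured that all trisections of $S^4$ are standard. This raises the problem of whether finite quotients can expose a counterexample to either statement, or any exotic smooth structure at all. We show that they cannot.

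\begin{theorem}\label{teo:exotic}
Two trisections of the same type are profinitely equivalent if their $4$-manifolds are stably diffeomorphic, and in particular if they are homeomorphic.
\end{theorem}

No stabilization of the trisections is needed, and the fundamental group is arbitrary. For simply connected manifolds we have a complete answer.

\begin{theorem}\label{teo:simply}
Two trisections of simply connected $4$-manifolds are profinitely equivalent if and only if they have the same type, and the intersection forms have the same parity and the same signature modulo $8$.
\end{theorem}

Thus every trisection of a homotopy $4$-sphere is profinitely equivalent to a standard trisection of $S^4$, so the profinite forms of both conjectures hold. Also, finite quotients do not tell a trisection of the $K3$ surface from a trisection of $\#^{11}(S^2\times S^2)$ of the same type.

\begin{theorem}\label{teo:heegaard}
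Two Heegaard splittings of closed $3$-manifolds $Y,Y'$ are profinitely equivalent if and only if they have the same genus and some isomorphism $\widehat{\pi_1(Y)}\to\widehat{\pi_1(Y')}$ sends $[Y]$ to $[Y']$ in $H_3(\,\cdot\,;\widehat\Z)$.
\end{theorem}

In particular, all genus $g$ Heegaard splittings of one manifold are profinitely equivalent.

\begin{theorem}\label{teo:hard}
For $g=3$ and for $g=5$, there are three irreducible genus $g$ handlebody-knots that are profinitely equivalent, yet mutually inequivalent even up to mirror image. For $g=5$, their exteriors are homeomorphic, $\partial$-irreducible and atoroidal.
\end{theorem}

Here \emph{irreducible} means that no $2$-sphere meets the handlebody in a single essential disk. Hence, already at Euler characteristic $-2$, some hard pairs resist the Kitano-Suzuki invariant \cite{KS} and the $G$-image \cite{BPWa} for every finite group $G$.

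Our starting point is the irreducibility test of \cite{BPWb,BPPW}, which rests on how homomorphism counts behave under a $1$-sum. We refine the count to an element of a group algebra, and find that a trivial summand multiplies it by a unit, which can then be cancelled.

The closest earlier results we know of are the following. Borovik-Lubotzky-Myasnikov \cite{BLM} prove that finite groups yield no counterexample to the Andrews-Curtis conjecture. Freedman et al.\ \cite{Fre} and Reutter \cite{Reu} prove that unitary and semisimple field theories miss exotic structures. Their theorems concern field theories rather than group diagrams of a given genus, but Subsection \ref{sec:double} borrows their positivity idea. Homomorphisms from Heegaard splittings, sorted by homology class, are counted on average in \cite{DT,SW}.

Section \ref{sec:systems} sets up the refined count. Section \ref{sec:cancellation} cancels trivial summands and proves Theorem \ref{teo:exotic}. Section \ref{sec:classification} contains the proofs of Theorems \ref{teo:simply} and \ref{teo:heegaard}, and Section \ref{sec:hard} the examples of Theorem \ref{teo:hard}.

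\section{Systems of groups; connected sum}\label{sec:systems}

\subsection{Systems}
A \emph{system} $\cD$ consists of finitely generated groups $\Gamma,\Gamma_1,\dots,\Gamma_n$, homomorphisms $\Gamma\to\Gamma_i$, and a finite list of marked elements of these groups, the first of which is an element $\partial\in\Gamma$. A \emph{morphism} between systems of the same shape is a tuple of homomorphisms $(\rho,\rho_1,\dots,\rho_n)$ that respects the maps and the marked elements.

A \emph{target} is a system of finite groups $G\to G_i$ in which the first marked element is left unspecified. Given a target, we set
\[
z(\cD):=\sum\rho(\partial)\in\C[G],
\]
where the sum runs over all morphisms from $\cD$ to the target. The next lemma is a standard argument, due to Lov\'asz \cite{Lov} and Dixon-Formanek-Poland-Ribes \cite{DFPR}.

\begin{lemma}\label{lm:counting}
If $z(\cD)=z(\cD')$ for every target, then the profinite completions of $\cD$ and $\cD'$ are isomorphic as systems.
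\end{lemma}
\begin{proof}
Comparing coefficients, we see that $\cD,\cD'$ have the same number of morphisms to each finite system. Sort the morphisms by their images. By induction on the orders of the groups, the numbers of morphisms that are onto in every component also agree. Thus $\cD,\cD'$ have the same finite quotients.

Let $\cD_m$ be the finite system obtained by dividing each group of $\cD$ by the intersection of its normal subgroups of index at most $m$. It is a quotient of $\cD'$, and hence of $\cD'_m$. By symmetry, $\cD_m\cong\cD'_m$. The isomorphisms $\cD_m\to\cD_m'$ form an inverse system of non-empty finite sets, and any element of its limit is the desired isomorphism.
\end{proof}

\subsection{Splittings}
Given a splitting $\cS$, let $\Sigma^\circ$ be $\Sigma$ with an open disk removed. The system of $\cS$ has $\Gamma=\pi_1(\Sigma^\circ)$ and $\Gamma_i=\pi_1(M_i)$, and its only marked element is the oriented boundary loop $\partial$. We write $z(\cS)$ for its count.

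An isomorphism of completed systems sends $\partial$ to $\partial'$, so it descends to the completions of the closed surface groups. There it preserves the fundamental class, which is represented by $\partial$ in Hopf's formula. Lemma \ref{lm:counting} therefore gives the following.

\begin{lemma}\label{lm:criterion}
If $z(\cS)=z(\cS')$ for every target, then $\cS,\cS'$ are profinitely equivalent.
\end{lemma}

Suppose every $M_i$ is a handlebody, so that $\Gamma\to\Gamma_i$ is onto. Let $N_i$ be its kernel, and set $K_i:=\ker(G\to G_i)$. Morphisms to the target are then the same as homomorphisms $\rho:\Gamma\to G$ with $\rho(N_i)\subset K_i$ for all $i$. We call these \emph{admissible}. Note that $\partial\in N_i$; the image of $N_i$ in $\pi_1(\Sigma)$ is again denoted by $N_i$.

\subsection{Connected sum}
Let $\cD,\cD'$ be systems, where $\cD'$ has no marked element besides $\partial'$. Their \emph{sum} $\cD\#\cD'$ is the componentwise free product, with first marked element $\partial\partial'$ and with the other marked elements of $\cD$. A morphism from the sum to a target is a pair of morphisms, so
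\begin{equation}\label{eq:product}
z(\cD\#\cD')=z(\cD)\,z(\cD').
\end{equation}
The \emph{connected sum} of two splittings has surface $\Sigma\#\Sigma'$ and $3$-manifolds $M_i\natural M_i'$. Its system is the sum of the two systems. For handlebody-knots this operation is the $1$-sum of \cite{BPPW}.

\section{Cancellation}\label{sec:cancellation}

We fix a target and look for splittings whose count is a unit of $\C[G]$. We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^xy=xyx^{-1}$.

\subsection{Summands of genus one}

\begin{lemma}\label{lm:torus}
For any normal subgroups $K,L$ of $G$, the element
\[
t(K,L):=\sum_{x\in K,\ y\in L}[x,y]
\]
is a central unit of $\C[G]$.
\end{lemma}
\begin{proof}
It is central since $K,L$ are normal. Let $r$ be an irreducible unitary representation of $G$. The map $P(f)=|K|^{-1}\sum_{x\in K}r(x)fr(x)^{-1}$ is an orthogonal projection for the inner product $\operatorname{tr}(f_1f_2^*)$ on matrices. Therefore
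\[
\operatorname{tr}r\big(t(K,L)\big)
=|K|\sum_{y\in L}\operatorname{tr}\big(P(r(y))\,r(y)^*\big)
=|K|\sum_{y\in L}\|P(r(y))\|^2 .
\]
The term $y=1$ is positive. Thus $t(K,L)$ acts by a non-zero scalar in every irreducible representation.
\end{proof}

Let $\cU$ be the genus one Heegaard splitting of $S^3$, which is also the splitting of the unknotted solid torus. Here $\Gamma$ is free on the two meridians $a,b$, and $\partial=[a,b]$. Let $\cU_i$ be the genus one trisection of $S^4$ in which $M_i$ has meridian $a$ and the other two handlebodies $M_j,M_k$ have meridian $b$. Then
\begin{equation}\label{eq:units}
z(\cU)=t(K_1,K_2),\qquad z(\cU_i)=t(K_i,K_j\cap K_k),
\end{equation}
and these are units.

\begin{lemma}\label{lm:same}
Two trisections of the same type of diffeomorphic $4$-manifolds have the same count. The count of any trisection of $S^4$ is a unit.
\end{lemma}
\begin{proof}
By \cite{GK}, two trisections of one manifold become diffeomorphic after connected sums with copies of $\cU_1,\cU_2,\cU_3$. A summand $\cU_i$ raises $k_i$ by one and leaves $k_j$, $j\neq i$, unchanged. If the types agree, the same summands are therefore added on both sides, and they cancel by \eqref{eq:product} and \eqref{eq:units}. For the second claim, compare with the genus zero trisection, whose count is $1$.
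\end{proof}

\subsection{The summand $S^2\times S^2$}\label{sec:double}
We use two facts on relative trisections. First, let $X$ be a $4$-manifold with connected boundary. Any open book on $\partial X$ is induced by a relative trisection of $X$ \cite{GK}. Its central surface $\Sigma_X$ is bounded by the binding. Its three $3$-dimensional pieces $C_i^X$ are compression bodies from $\Sigma_X$ to three pages $P_i$; in particular, $\pi_1(\Sigma_X)\to\pi_1(C_i^X)$ is onto.

Secondly, suppose $X$ and $X'$ are glued along their boundaries so that the open books and the pages $P_i$ match. Then the relative trisections combine into a trisection $\cT_{X,X'}$ of the union, with surface $\Sigma_X\cup\Sigma_{X'}$ and handlebodies $C_i^X\cup_{P_i}C_i^{X'}$ \cite{Cas,CO}.

\begin{lemma}\label{lm:double}
There is a trisection $\cT_*$ of $S^2\times S^2$ whose count is a unit for every target.
\end{lemma}
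\begin{proof}
Write $S^4=X\cup X'$ with $X=S^2\times B^2$ and $X'=B^3\times S^1$. Choose an open book on the common boundary, and relative trisections of $X,X'$ inducing it. The double $\cT_*:=\cT_{X,X}$ is a trisection of $S^2\times S^2$.

Let $\ell_1,\dots,\ell_m$ be the components of the binding, with base points $p_j\in\ell_j$. Let $\Pi(\,\cdot\,)$ denote the fundamental groupoid on $\{p_1,\dots,p_m\}$. A \emph{coloring} of $X$ is a functor $\rho:\Pi(\Sigma_X)\to G$ whose reduction modulo $K_i$ factors through $\Pi(C_i^X)$ for each $i$. The factorization is unique, so it determines a functor $\Pi(P_i)\to G/K_i$. The \emph{trace} of $\rho$ consists of these three functors and the elements $\rho(\ell_2),\dots,\rho(\ell_m)$. For each possible trace $s$, set
\[
F_X(s):=\sum_{\rho\text{ with trace }s}\rho(\ell_1)\in\C[G],
\]
and define $F_{X'}(s)$ likewise.

Puncture the surface of $\cT_{X,X'}$ by slitting it along an arc of $\ell_1$. Up to homotopy, the result is the union of $\Sigma_X$ and $\Sigma_{X'}$ along $\{p_1\}\cup\ell_2\cup\dots\cup\ell_m$. With a suitable orientation, its boundary runs along $\ell_1$ in $\Sigma_X$ and back along $\ell_1$ in $\Sigma_{X'}$. Apply van Kampen's theorem to this surface and to the handlebodies. It shows that the functors from the groupoid of the surface to $G$ that are admissible at $p_1$ are exactly the pairs of colorings of $X$ and $X'$ with equal traces. Each admissible homomorphism extends to $|G|^{m-1}$ functors. The same applies to the double, so
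\[
|G|^{m-1}z(\cT_{X,X'})=\sum_sF_X(s)F_{X'}(s)^*,\qquad
|G|^{m-1}z(\cT_*)=\sum_sF_X(s)F_X(s)^*,
\]
where $*$ is the antilinear involution with $g^*=g^{-1}$.

Let $\C[G]$ act on itself by left multiplication, so that $*$ is the adjoint for the standard inner product. If $z(\cT_*)v=0$, then $\sum_s\|F_X(s)^*v\|^2=0$. Hence $F_X(s)^*v=0$ for all $s$, and so $z(\cT_{X,X'})^*v=0$. Since $\cT_{X,X'}$ is a trisection of $S^4$, Lemma \ref{lm:same} gives $v=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{teo:exotic}]
Homeomorphic oriented $4$-manifolds are stably diffeomorphic by Gompf \cite{Gom}. Let then $\cT,\cT'$ be trisections of the same type of stably diffeomorphic manifolds $X,X'$. As $\chi(X)=\chi(X')$, there is an $r$ with $X\#r(S^2\times S^2)\cong X'\#r(S^2\times S^2)$. Lemma \ref{lm:same} and \eqref{eq:product} give
\[
z(\cT)\,z(\cT_*)^r=z(\cT')\,z(\cT_*)^r
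\]
for every target. By Lemma \ref{lm:double}, $z(\cT)=z(\cT')$, and Lemma \ref{lm:criterion} applies.
\end{proof}

\section{Classification}\label{sec:classification}

In this section all $M_i$ are handlebodies, and $g$ is the genus of $\Sigma$. We simplify the target until the count can be evaluated.

\subsection{Weighted counts}
A \emph{reduced target} $(H;L_1,\dots,L_n;\psi)$ consists of a finite group $H$, normal subgroups $L_i$ with $\bigcap_iL_i=1$, and a character $\psi:H_2(H)\to\C^*$. A homomorphism $\rho:\pi_1(\Sigma)\to H$ is admissible if $\rho(N_i)\subset L_i$ for all $i$, and its \emph{weight} is $\psi(\rho_*[\Sigma])$. Let $W(\cS)$ be the sum of the weights of all admissible homomorphisms, and $W^e(\cS)$ the sum over the surjective ones.

Each subgroup of $H$ inherits the structure of a reduced target, and $W$ is the sum of the $W^e$ of all subgroups. By M\"obius inversion, $W^e$ is in turn a fixed integer combination of the $W$ of the subgroups.

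\begin{lemma}\label{lm:reduced}
If $\cS,\cS'$ have the same genus and $W(\cS)=W(\cS')$ for every reduced target, then $z(\cS)=z(\cS')$ for every target.
\end{lemma}
\begin{proof}
Set $K:=\bigcap_iK_i$. Since $\partial\in N_i$ for all $i$, an admissible $\rho:\Gamma\to G$ induces an admissible $\bar\rho:\pi_1(\Sigma)\to G/K$. Conversely, every lift $\Gamma\to G$ of such a $\bar\rho$ is admissible. Thus $z(\cS)=\sum_{\bar\rho}\lambda(\bar\rho)$, where $\lambda(\bar\rho)$ is the sum of $\rho(\partial)$ over all lifts $\rho$.

We claim that $\lambda(\bar\rho)$ depends only on $g$, the image $H$ of $\bar\rho$, and the class $\bar\rho_*[\Sigma]\in H_2(H)$; compare \cite{Tur}. By Livingston \cite{Liv} (see also \cite[Section 6]{DT}), two epimorphisms from surface groups onto $H$ with the same class differ by a homeomorphism, once we add enough handles on which they are trivial. The homeomorphism may be assumed to fix the base disk. Any conjugation in $H$ can be absorbed by pushing that disk along a loop. Each added handle multiplies $\lambda$ by the unit $t(K,K)$, and the claim follows.

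By hypothesis, $W^e(\cS)=W^e(\cS')$ for all reduced targets. Letting $\psi$ vary, we see that $\cS,\cS'$ have the same number of admissible $\bar\rho$ with given image and given class.
\end{proof}

Fix a reduced target, and let $\widetilde H$ be the central extension of $H$ by $\C^*$ given by $\psi$. For $x,y\in H$, let $\cm xy\in\widetilde H$ be the commutator of any lifts of $x,y$. For positively oriented standard generators $a_1,b_1,\dots,a_g,b_g$ of $\pi_1(\Sigma)$, the weight of $\rho$ is
\[
\prod_{r=1}^g\cm{\rho(a_r)}{\rho(b_r)} .
\]
Set $J_i:=\bigcap_{j\ne i}L_j$. Since $L_i\cap J_i=1$, these two subgroups commute, and $\cm{\cdot}{\cdot}$ is a bimultiplicative pairing $L_i\times J_i\to\C^*$. The reduced target is \emph{tight} if this pairing is trivial for every $i$.

\begin{lemma}\label{lm:tight}
\begin{enumerate}
\item $W(\cS)$ does not change when $L_i$ is replaced by the normal subgroup $L_i^\perp:=\{x\in L_i:\cm x{J_i}=1\}$.
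\item For a tight target, two admissible homomorphisms that agree modulo $J_i$ have the same weight.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the generators so that $a_1,\dots,a_g$ are meridians of $M_i$. The group $J_i^g$ acts freely on the admissible homomorphisms: $(t_1,\dots,t_g)$ fixes $\rho(a_r)$ and replaces $\rho(b_r)$ with $\rho(b_r)t_r$. Indeed, the surface relation is preserved because $\rho(a_r)\in L_i$ commutes with $t_r$, and nothing changes modulo $L_j$ for $j\neq i$.

The action multiplies the weight by $\prod_r\cm{\rho(a_r)}{t_r}$. Hence the weights in an orbit add up to zero unless all $\rho(a_r)$ lie in $L_i^\perp$. This proves (1). Two admissible homomorphisms that agree modulo $J_i$ coincide on each $a_r$, since $L_i\cap J_i=1$. They thus lie in one orbit, and (2) follows.
\end{proof}

\subsection{Heegaard splittings}
For a finite group $H$ with normal subgroups $L_1,L_2$, let $D_H$ be the double mapping cylinder of the classifying spaces $B(H/L_1)\leftarrow BH\to B(H/L_2)$. Set $\bar H:=H/L_1L_2$. There is a natural map $D_H\to B\bar H$, and a Mayer-Vietoris sequence
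\begin{equation}\label{eq:mv}
H_3(H/L_1)\oplus H_3(H/L_2)\to H_3(D_H)\xrightarrow{\ \delta\ }H_2(H).
\end{equation}
If $\cS$ is a Heegaard splitting of $Y$, an admissible $\rho$ induces a map $f_\rho:Y\to D_H$ with $\delta f_{\rho*}[Y]=\rho_*[\Sigma]$.

\begin{lemma}\label{lm:dw}
For each tight reduced target with $n=2$, there is a character $\omega:H_3(\bar H)\to\C^*$ such that every Heegaard splitting $\cS$ of a closed manifold $Y$ satisfies
\[
W(\cS)=|L_1L_2|^g\sum_{\varphi:\pi_1(Y)\to\bar H}\omega(\varphi_*[Y]).
\]
\end{lemma}
\begin{proof}
Since $L_1L_2=L_1\times L_2$, the homotopy fiber of $D_H\to B\bar H$ is the join $BL_1*BL_2$. It is $2$-connected, and its third homology is generated by the joins of loops $x\in L_1$ and $y\in L_2$. By the Serre spectral sequence, $H_3(\bar H)$ is the quotient of $H_3(D_H)$ by these classes. The map $\delta$ sends the join of $x,y$ to the class of the torus spanned by $x,y$, on which $\psi$ takes the value $\cm xy=1$. Hence $\psi\circ\delta$ descends to a character $\omega$ of $H_3(\bar H)$.

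The weight of $\rho$ is thus $\omega(\varphi_*[Y])$, where $\varphi:\pi_1(Y)\to\bar H$ is induced by $\rho$. Now $H$ is the fiber product of $H/L_1$ and $H/L_2$ over $\bar H$. So the admissible $\rho$ inducing a given $\varphi$ correspond to the pairs of lifts of $\pi_1(M_i)\to\bar H$ to $H/L_i$, $i=1,2$. There are $|L_1L_2|^g$ of them.
\end{proof}

The sum in Lemma \ref{lm:dw} is, up to normalization, a Dijkgraaf-Witten invariant of $Y$.

\subsection{Trisections}
Let $\cT$ be a trisection of a simply connected manifold $X$. The meridians of the three handlebodies span $H_1(\Sigma)$, so by duality we have a split exact sequence
\begin{equation}\label{eq:lattice}
0\to\Lambda(\cT)\to\bigoplus_{i=1}^3H^1(M_i)\to H^1(\Sigma)\to0,
\end{equation}
which defines $\Lambda(\cT)$. For $f=(f_1,f_2,f_3)$ and $f'$ in $\Lambda(\cT)$, set $Q(f,f'):=(f_2\cup f_1')[\Sigma]$. This form is symmetric and additive under connected sum. Modulo its radical, it is the intersection form of $X$, with a suitable convention for orienting $\Sigma$ \cite{FKSZ}. The radical is zero when all $k_i$ vanish.

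A \emph{quadratic form} on a finite abelian group $A$ is a function $q:A\to\C^*$ such that $q(-u)=q(u)$ and $\beta(u,v):=q(u+v)q(u)^{-1}q(v)^{-1}$ is bimultiplicative. Its tensor product with $Q$ is the function on $\Lambda(\cT)\otimes A$ given by
\[
(Q\otimes q)\Big(\sum_re_r\otimes u_r\Big)=\prod_rq(u_r)^{Q(e_r,e_r)}\prod_{r<s}\beta(u_r,u_s)^{Q(e_r,e_s)} .
\]
It depends only on the reduction of $(\Lambda(\cT),Q)$ modulo $2|A|$.

\begin{lemma}\label{lm:gauss}
Consider a tight reduced target with $n=3$ and $L_iL_j=H$ for all $i\ne j$. There is a quadratic form $q$ on a finite abelian group $A$ such that every trisection $\cT$ of a simply connected manifold satisfies
\[
W(\cT)=|J_1J_2J_3|^g\sum_{\varphi\in\Lambda(\cT)\otimes A}(Q\otimes q)(\varphi).
\]
\end{lemma}
\begin{proof}
\textsl{Step 1: an abelian quotient.}
Let $B:=H/J_1J_2J_3$, and let $B_i$ be the image of $L_i$. Since $[L_i,L_j]\subset J_k$, distinct $B_i$ commute. Any two of them generate $B$, so $B$ is abelian. If $x\in L_1$ maps into $B_2$, then $x\in L_1\cap L_2J_2=J_3J_2$. By symmetry, $B=B_i\oplus B_j$ for all $i\neq j$. We may therefore write
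\[
B=\{(u_1,u_2,u_3)\in A^3:u_1+u_2+u_3=0\},\qquad B_i=\{u_i=0\},
\]
for a finite abelian group $A$. By \eqref{eq:lattice}, the admissible homomorphisms $\varphi:\pi_1(\Sigma)\to B$ form the group $\Lambda(\cT)\otimes A$.

The subgroup $J_i$ maps isomorphically onto the kernel of $H/L_i\to B/B_i$, and trivially to $H/L_j$ for $j\ne i$. Hence an element of $H$ amounts to an element of $B$ together with an arbitrary lift to $H/L_i$ of its image in $B/B_i$, for each $i$. The admissible lifts of $\varphi$ to $H$ thus correspond to the triples of lifts of $\pi_1(M_i)\to B/B_i$ to $H/L_i$. There are $|J_1J_2J_3|^g$ of them. Changing one member of the triple at a time, we see from Lemma \ref{lm:tight}(2) that they all have the same weight $w_\cT(\varphi)$. It remains to find $q$ with $w_\cT=Q\otimes q$.

\textsl{Step 2: genus one.}
For $\cU_i$, we have $Q=0$, and all weights are $1$ by tightness.

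Let $\cP$ be the genus one trisection with meridians $a,b,ab^{-1}$, where $a\cdot b=1$. Then $(\Lambda(\cP),Q)=\langle1\rangle$, and we define $q:=w_\cP:A\to\C^*$. The admissible homomorphisms for $\cP$ are the pairs $l=(x,y)\in L_1\times L_2$ with $xy^{-1}\in L_3$. They form a subgroup of $H\times H$ that maps homomorphically onto $A$. Pulled back to this subgroup, $q(l)=\cm xy$. As this commutator is central, $q(l^{-1})=q(l)$.

By tightness, $L_3$ acts trivially on the preimage of $J_3=L_1\cap L_2$ in $\widetilde H$. So the two members of any admissible pair act on this preimage in the same way. For pairs $l,l',l''$, the commutator identities now give
\begin{align*}
\beta(l,l')&={}^x\cm{x'}y\cdot{}^y\cm x{y'}=\cm{x'}y\,\cm x{y'},\\
\beta(l,l'l'')&={}^{x'}\cm{x''}y\cdot\cm{x'}y\,\cm x{y'}\cdot{}^{y'}\cm x{y''}=\beta(l,l')\,\beta(l,l''),
\end{align*}
where we have also used that the values of $\beta$ are central. Since $\beta$ is symmetric on $A$, the function $q$ is a quadratic form.

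Reversing the orientation of $\cP$ gives a trisection $\overline\cP$ with form $\langle-1\rangle$ and weight $q^{-1}$. Thus $w=Q\otimes q$ holds for $\cU_i$, $\cP$ and $\overline\cP$. The last two are trisections of $\C P^2$ with its two orientations.

\textsl{Step 3: the general case.}
An admissible homomorphism on a connected sum kills the separating curve, since $\bigcap_iL_i=1$. Therefore
\[
w_{\cT\#\cT''}(\varphi,\varphi'')=w_\cT(\varphi)\,w_{\cT''}(\varphi''),
\]
and $Q\otimes q$ obeys the same rule. By Wall \cite{Wal}, simply connected $4$-manifolds with isomorphic forms are stably diffeomorphic. Odd indefinite unimodular forms are diagonal, so $X$ is a summand of a connected sum of copies of $\pm\C P^2$. By the uniqueness theorem of \cite{GK}, some $\cT\#\cT''$ is then a connected sum of copies of $\cU_i,\cP,\overline\cP$. The identity $w=Q\otimes q$ holds for this sum by Step 2. Setting $\varphi''=0$ gives it for $\cT$.
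\end{proof}

\begin{lemma}\label{lm:efficient}
Let $\cT,\cT'$ be trisections of type $(g;0,0,0)$ whose intersection forms are isomorphic over $\widehat\Z$. Then $z(\cT)=z(\cT')$ for every target.
\end{lemma}
\begin{proof}
For this type, $N_iN_j=\pi_1(\Sigma)$ whenever $i\neq j$; in particular, the manifolds are simply connected. By Lemma \ref{lm:reduced}, it suffices to prove $W(\cT)=W(\cT')$ for every reduced target. We induct on $|H|+\sum_i|L_i|$.

If $L_iL_j\ne H$ for some $i\ne j$, then no admissible homomorphism is onto, so $W$ is determined by its values on the proper subgroups of $H$. If the target is not tight, Lemma \ref{lm:tight}(1) replaces it with a smaller one. In the remaining case, Lemma \ref{lm:gauss} applies.
\end{proof}

\subsection{Outcome}

\begin{proof}[Proof of Theorem \ref{teo:simply}]
Two unimodular integral forms are isomorphic over $\widehat\Z$ if and only if they have the same rank, parity and signature modulo $8$; see \cite[Chapter 15]{CS}.

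Suppose $\cT,\cT'$ are profinitely equivalent. The type is read off from the completions of $\pi_1(\Sigma)$ and of the free groups $\pi_1(\Sigma)/N_iN_j$. The equivalence also preserves the sequence \eqref{eq:lattice} and the cup product pairing, with coefficients in $\widehat\Z$. Hence the intersection forms are isomorphic over $\widehat\Z$.

Conversely, suppose the types, the parities and the signatures modulo $8$ agree. Then so do the ranks. By Rokhlin's theorem, the classification of indefinite unimodular forms, and \cite{Wal}, there is an $r$ such that $X\#r(S^2\times S^2)$ and $X'\#r(S^2\times S^2)$ are connected sums of copies of $\pm\C P^2$, $S^2\times S^2$ and $\pm K3$. Each of these has a trisection with all $k_i=0$ \cite{GK,ST}. So the two sums have trisections $\cT_0,\cT_0'$ of a common type $(b;0,0,0)$.

Choose a connected sum $\cU_*$ of copies of the $\cU_i$ such that $\cT_0\#\cU_*$ has the type of $\cT\#r\cT_*$. Lemmas \ref{lm:same} and \ref{lm:efficient} give
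\[
z(\cT)z(\cT_*)^r=z(\cT_0)z(\cU_*)=z(\cT_0')z(\cU_*)=z(\cT')z(\cT_*)^r .
\]
We conclude by Lemmas \ref{lm:double} and \ref{lm:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:heegaard}]
Suppose the genera agree and an isomorphism as in the statement exists. By Lemma \ref{lm:dw}, the two splittings have the same $W$ for all tight reduced targets. Repeated use of Lemma \ref{lm:tight}(1) extends this to all reduced targets, and Lemmas \ref{lm:reduced} and \ref{lm:criterion} apply.

Conversely, a profinite equivalence preserves the genus. It identifies the completed surface groups, and with them their quotients $\widehat{\pi_1(Y)}$ and $\widehat{\pi_1(Y')}$. Let $H$ run over the finite quotients of the surface group, with $L_i$ the image of $N_i$. The classes of $Y$ and $Y'$ in $H_3(D_H)$ have the same image under $\delta$. The groups in \eqref{eq:mv} are finite, so the sequence stays exact in the inverse limit. Its first term then vanishes, being the third homology of two free profinite groups. Hence the classes of $Y,Y'$ agree in every $H_3(D_H)$, and so in every $H_3(\bar H)$.
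\end{proof}

\section{Hard pairs}\label{sec:hard}

Let $M$ be the exterior of the $(5,7)$-torus knot. By Boileau-Rost-Zieschang \cite{BRZ}, it has three unknotting tunnels $\tau_1,\tau_2,\tau_3$ whose genus two Heegaard splittings are mutually non-homeomorphic. In this section, homeomorphisms used to compare two objects may reverse orientation.

By Myers \cite{Mye}, the complementary solid torus contains a proper arc whose exterior $Z$ in the solid torus is irreducible, $\partial$-irreducible, atoroidal and anannular. A regular neighborhood of the arc is a $1$-handle $h$ attached to $M$ along two disks $D_0,D_1$. The union $Y:=M\cup h$ is the exterior of $Z$ in $S^3$. We place the ends of the tunnels away from $D_0\cup D_1$.

By the Reidemeister-Singer theorem, any two of the tunnels become related by isotopies and slides once the same number of trivial tunnels is added to both. By general position, these moves can be made to avoid any given disjoint disks in $\partial M$ that miss the tunnels. The use of Heegaard splittings to produce inequivalent but stably equivalent surfaces in $S^3$ is due to Motto \cite{Mot}.

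\subsection{Hard pairs of genus three}
Let $U_j$ be the genus two handlebody obtained by drilling $\tau_j$ out of $M$, and let $w_j\subset\partial U_j$ be the meridian of $\tau_j$. Then $V_j:=U_j\cup h$ is a genus three handlebody-knot. Its exterior is $Z$ with a $1$-handle attached along $\tau_j$.

\begin{lemma}\label{lm:three}
$V_1,V_2,V_3$ are irreducible and profinitely equivalent, and no two of them are equivalent up to mirror image.
\end{lemma}
\begin{proof}
Drilling a trivial tunnel out of $V_j$ is a $1$-sum with the unknotted solid torus. Hence $z(V_i)z(\cU)^r=z(V_j)z(\cU)^r$ for some $r$. Profinite equivalence follows from \eqref{eq:units} and Lemma \ref{lm:criterion}.

We use twice a standard fact about compression bodies. If a $1$-handle is attached to a connected irreducible $3$-manifold along an incompressible subsurface of its boundary, then its cocore is, up to isotopy, the only non-separating disk with boundary in the resulting surface.

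First, $w_j$ bounds the only non-separating disk in $E(V_j)$. Secondly, $\partial U_j-w_j$ is incompressible in $U_j$, since otherwise $\pi_1(M)$ would be the free product of $\Z$ and a cyclic group. So the cocore of $h$ is the only non-separating disk in $V_j$ that misses $w_j$.

A homeomorphism $(S^3,V_i)\to(S^3,V_j)$ can therefore be isotoped to send $w_i$ to $w_j$ and to preserve the cocore of $h$. Cutting along the cocore gives a homeomorphism $(U_i,w_i)\to(U_j,w_j)$. It extends over the $2$-handles to a homeomorphism of $M$ sending $\tau_i$ to $\tau_j$, so $i=j$.

Suppose $V_j$ is reducible, so that it has a genus one summand. We have $\pi_1(E(V_j))=\pi_1(Z)*\Z$, where $\pi_1(Z)$ is freely indecomposable with first Betti number two. By the uniqueness of the Grushko decomposition, the summand is unknotted. Then some non-separating disk in $E(V_j)$, necessarily the one bounded by $w_j$, meets a meridian disk of $V_j$ once. This makes $Y$ a handlebody, whereas $\pi_1(Y)=\pi_1(M)*\Z$ is not free.
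\end{proof}

\subsection{Hard pairs with $\partial$-irreducible exterior}
As with the irreducible hard pair in \cite{BPPW}, the next examples are told apart by an $I$-bundle in the exterior.

Let $c\subset\partial M$ be a circle parallel to $\partial D_0$ just outside $D_0$. It bounds a once-punctured torus $R\subset\partial M$ that contains $D_1$ and the ends of the tunnels. Let $U_j^+$ be a regular neighborhood of $R\cup\tau_j$ in $M$ that meets $\partial M$ in $R$, and let $U_j^-$ be the closure of its complement. These are handlebodies of genus three and two. They meet in a genus two surface $F_j$ with boundary $c$.

Thicken $F_j$ to $F_j\times[-1,1]$, in such a way that the annulus $A:=c\times[-1,1]$ does not depend on $j$ and $c\times\{-1\}=\partial D_0$. Removing this product from $Y$ leaves copies of $U_j^-$ and $U_j^+$ joined by $h$. The result is a genus five handlebody-knot $V_j'$, with exterior
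\[
E(V_j')=Z\cup_A\big(F_j\times[-1,1]\big).
\]
The three exteriors are homeomorphic. We write $c_\pm:=c\times\{\pm1\}$.

\begin{lemma}\label{lm:five_distinct}
$E(V_j')$ is $\partial$-irreducible and atoroidal, and no two of $V_1',V_2',V_3'$ are equivalent up to mirror image.
\end{lemma}
\begin{proof}
The core of $A$ is non-separating in $\partial Z$, so $A$ is incompressible on both sides. Take a compressing disk for $\partial E(V_j')$ that meets $A$ minimally. It does meet $A$, since $\partial Z-A$ and $F_j\times\{\pm1\}$ are incompressible. An outermost subdisk then has boundary crossing $c$ once. This is impossible in $Z$, which is $\partial$-irreducible, and in $F_j\times[-1,1]$, whose boundary is separated by $c$.

Next, take an essential annulus or torus that meets $A$ minimally. Its pieces in $Z$ are disks, annuli or tori, and hence are boundary-parallel in $Z$. So it can be isotoped into $F_j\times[-1,1]$. Thus the exterior is atoroidal, and $F_j\times[-1,1]$ is its characteristic submanifold, which is unique up to isotopy \cite{Joh}.

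A homeomorphism $f:(S^3,V_i')\to(S^3,V_j')$ may therefore be assumed to preserve $Z$, $Y$ and $A$. The curve $c_-$ bounds the disk $D_0$ in $V_j'$. The curve $c_+$ is non-trivial in $\pi_1(V_j')$, because $\pi_1(R)$ injects. So $f$ preserves $c_-$ and, after an isotopy, $D_0$. It then sends $U_i^-$ to $U_j^-$. Now $Y$ cut along $D_0$ is a copy of $M$, in which $U_j^-$, pushed into the interior, is the handlebody of the Heegaard splitting given by $\tau_j$. Hence $i=j$.
\end{proof}

\begin{lemma}\label{lm:five_same}
$V_1',V_2',V_3'$ are profinitely equivalent.
\end{lemma}
\begin{proof}
Let $\cD_j$ be the system $\pi_1(F_j)\to\pi_1(U_j^\pm)$ whose marked elements are $\partial=c$ and the images in $\pi_1(U_j^+)$ of two fixed generators of $\pi_1(R)$. Adding a trivial tunnel replaces $\cD_j$ with its sum with the system of $\cU$. Isotopies and slides of tunnels with ends in $R$ move $F_j$ by an isotopy of $M$ that is fixed on $\partial M$, so they do not change the system. Cancelling $z(\cU)$ and applying Lemma \ref{lm:counting}, we obtain compatible isomorphisms
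\[
\Phi:\widehat{\pi_1(F_i)}\to\widehat{\pi_1(F_j)},\qquad
\Phi^\pm:\widehat{\pi_1(U_i^\pm)}\to\widehat{\pi_1(U_j^\pm)},
\]
where $\Phi(c)=c$ and $\Phi^+$ commutes with the inclusions of $\pi_1(R)$.

Let $S$ be the closure of $\partial Z-A$, a twice-punctured torus. Put the base point on $c_+$, and join it by a fixed path in $S$ to the corresponding point of $c_-$. Then
\begin{align*}
\pi_1(\partial V_j')&=\pi_1(F_j)*_{c_-}\pi_1(S)*_{c_+}\pi_1(F_j),\\
\pi_1(E(V_j'))&=\pi_1(Z)*_c\pi_1(F_j),\\
\pi_1(V_j')&=\pi_1(U_j^-)*\pi_1(U_j^+).
\end{align*}
Profinite completion preserves pushouts. Hence $\Phi$, $\Phi^\pm$ and the identities of $\pi_1(S)$ and $\pi_1(Z)$ define isomorphisms between the completions of these groups for $i$ and for $j$.

The inclusion into the exterior sends $\pi_1(S)$ into $\pi_1(Z)$. On each copy of $\pi_1(F_j)$, it is conjugation by an element of $\pi_1(Z)$ that does not depend on $j$. The inclusion into $V_j'$ factors on $\pi_1(S)$ through $\pi_1(R)$, and on the two copies of $\pi_1(F_j)$ it is given by the maps of $\cD_j$. So the three isomorphisms commute with both inclusions.

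Finally, collapsing each copy of $F_j$ to a point gives a degree one map from $\partial V_j'$ to a torus that does not depend on $j$. Our isomorphism commutes with these maps, so it preserves the fundamental class.
\end{proof}

A handlebody-knot with $\partial$-irreducible exterior is irreducible, so Lemmas \ref{lm:three}, \ref{lm:five_distinct} and \ref{lm:five_same} prove Theorem \ref{teo:hard}.

\begin{remark}
Our isomorphisms come from counting, and we do not claim that they are limits of mapping classes. The theorems therefore do not cover invariants that use the orbit of a homomorphism under a discrete automorphism group, such as the Nielsen classes in \cite{Isl}. Nor do they decide the discrete conjectures recalled in Section \ref{sec:intro}. We do not know whether Theorem \ref{teo:hard} has an analogue in genus two.
\end{remark}

\end{document}
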